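\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\sX{\mathcal X}
\def\cX{\mathscr X}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\dd{\mathsf d}
\def\ee{\varepsilon}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}
\def\Tail{\operatorname{Tail}}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\title[Scale invariant BHP for diffusions with jumps]{A characterization of the scale invariant boundary Harnack principle for diffusions with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the open sets in which the scale invariant boundary Harnack principle (BHP) holds for a diffusion with jumps on a metric measure space, when the diffusion part dominates at small scales. The criterion is a lower bound for the Green function of the diffusion part, so it does not depend on the jumps. The open set is arbitrary and the jumps need not be symmetric. In particular, the scale invariant BHP holds for $\Delta+\Delta^{\alpha/2}$ in a domain of $\R^d$ if and only if it holds for $\Delta$ and Brownian escape probabilities decay with an exponent less than $2$. For bounded convex domains and Lipschitz polyhedra, this means that the cross-section of every tangent cone has first Dirichlet eigenvalue less than $2d$.
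\end{abstract}

\maketitle

\section{Introduction}

A boundary Harnack principle (BHP) for an operator $\cL$ in an open set $D$ asserts that two non-negative $\cL$-harmonic functions which vanish outside $D$ near $z\in\partial D$ are comparable in $D\cap B(z,r)$, up to normalization. It is scale invariant if the comparison constant is uniform in $z$ and in small $r$; see Definition \ref{D:bhp}.

For the Laplacian, the BHP in Lipschitz domains goes back to Ancona \cite{An1}, Dahlberg \cite{Da} and Wu \cite{Wu}. Aikawa proved the scale invariant version in uniform domains \cite{Ai1}, and showed that uniformity is necessary among John domains with the capacity density condition \cite{Ai2}. For the fractional Laplacian it holds in every open set \cite{BKK}, and the same is true for many pure jump processes on metric measure spaces \cite{CC}.

Operators with both a diffusion part and a jump part behave differently. For them the scale invariant BHP holds in $C^{1,1}$ open sets \cite{CKSV,KSV}, and a BHP with a scale dependent constant holds in all open sets \cite{BKK2,CW2}. The work closest to ours is that of Chen and Wang \cite{CW1}. They showed that the scale invariant BHP for a discontinuous process $X$ is equivalent to a comparison between the Green function and the mean exit time of $X$ itself. For subordinate Brownian motions with Gaussian component, they verified this comparison in Lipschitz domains having interior circular cones of angle $\theta>\cos^{-1}(1/\sqrt d)$, and disproved it in circular cones with $\theta\le\cos^{-1}(1/\sqrt d)$. Wang \cite{Wa} proved that in Lipschitz open sets the scale invariant BHP is equivalent to a factorization of the Dirichlet heat kernel of $X$. Very recently, Liang and Zhang \cite{LZ} compared harmonic functions of $\Delta+\Delta^{\alpha/2}$ with classical ones in Lipschitz epigraphs of slope less than $1/\sqrt{d-1}$. They also obtained an $L^2$ expansion at a boundary point where the classical harmonic function has sub-quadratic growth.

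These results do not say which open sets support the scale invariant BHP, even among polyhedra. Nor do they say whether the answer depends on the jumps, for instance on $\alpha$. We settle both questions.

\smallskip

We now describe the setting. Let $(\sX,\dd)$ be a geodesic metric space whose closed balls are compact, and let $m$ be a Radon measure with full support. Put $V(x,r):=m(B(x,r))$, and let $\Psi$ be a positive increasing function with $\Psi(0+)=0$. We assume that $V(x,2r)\le CV(x,r)$ and $\Psi(2r)\le C\Psi(r)$. For a Hunt process $X$ and an open set $U$, let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and
$$
G_Uf(x):=\E_x\int_0^{\tau_U}f(X_t)\,dt,\qquad H_Uf(x):=\E_xf(X_{\tau_U}),\qquad T_U(x):=\E_x\tau_U .
$$
We consider conservative Hunt processes with a L\'evy system $(J(x,y)m(dy),dt)$. In the following conditions $c,C,N,r_*>0$ and $K\ge2$ are constants, $\ee$ is a non-decreasing function with $\ee(0+)=0$, and $x\in\sX$ and $r\in(0,r_*]$ are arbitrary.

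\begin{enumerate}
\item[{\bf(A1)}] $\E_x\tau_{B(x,r)}\le C\Psi(r)$, and $\P_x(\tau_{B(x,r)}\le t)\le Ct/\Psi(r)$ for $t>0$.

\item[{\bf(A2)}] For $f\ge0$, $0<t\le\Psi(r)$ and $y\in B(x,r)$,
\begin{align*}
\E_x[f(X_t);t<\tau_{B(x,r)}]&\le \frac{C(\Psi(r)/t)^N}{V(x,r)}\int_{B(x,r)}f\,dm,\\
\E_y[f(X_t);t<\tau_{B(x,Kr)}]&\ge \frac{c}{V(x,r)}\int_{B(x,r)}f\,dm\quad\hbox{if }t\ge\Psi(r)/2 .
\end{align*}

\item[{\bf(A3)}] $\int_{B(x,r)^c}J(x,w)\,m(dw)\le\ee(r)/\Psi(r)$, and $J(x,w)\le C/(V(x,r)\Psi(r))$ if $\dd(x,w)=r$. Moreover, $J(x,w)\le C(r/\sigma)^NJ(y,w)$ whenever $\dd(x,y)\le r$ and $0<\sigma\le\min\{r,\dd(x,w),\dd(y,w)\}$.
\end{enumerate}
Fix an $m$-symmetric conservative diffusion $W$ satisfying (A1) and (A2). Its objects carry a superscript $W$. The last condition says that $W$ is the leading part of $X$.
\begin{enumerate}
\item[{\bf(A4)}] $\int|G_Uf-G^W_Uf|\,dm\le\ee(r)V(x,r)\Psi(r)$ for open $U\subset B(x,r)$ and $|f|\le1$.
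\end{enumerate}
Let $\cX$ be the class of processes $X$ that are in weak duality, relative to $m$, with a process $\wh X$ such that both satisfy (A1)--(A4). It contains $W$. Examples are given in Proposition \ref{P:ex}.

Let $D\subset\sX$ be open. We write $D(x,r):=D\cap B(x,r)$, and use the subscript ``$x,r$'' for $U=D(x,r)$. Set $\omega_{x,r}:=H_{x,r}\1_{B(x,r)^c}$ and
$$
T_r(y):=T_{y,r}(y)=\E_y\tau_{D\cap B(y,r)},\qquad \omega_r(y):=\omega_{y,r}(y)=\P_y(\tau_{B(y,r)}\le\tau_D).
$$
For $x\in D$, let $D_x$ be the component of $D$ containing $x$, and let $\ell(x)\in(0,\infty]$ be its diameter. By (A2), for small open sets $U$ the operator $G_U^W$ has a symmetric kernel $G^W_U(y,w)$ that is excessive in each variable; see \cite[Chapter 13]{ChW}.

\begin{defn}\label{D:bhp}
Let $\cH(x,r)$ be the set of functions $h:\sX\to[0,\infty)$ that vanish on $B(x,r)\setminus D$ and are regular harmonic in $D(x,r)$, that is, $h=H_{x,r}h$. The \emph{scale invariant BHP} holds for $X$ in $D$ if there are $\Lambda\ge2$ and $r_0,C>0$ such that, for $z\in\partial D$, $r\le r_0$ and $h_1,h_2\in\cH(z,\Lambda r)$,
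$$
h_1(x)h_2(y)\le Ch_1(y)h_2(x)\quad\hbox{for }x,y\in D(z,r).
$$
\end{defn}

Here is our main result. Each of (ii)--(v) asserts the existence of the constants $\Lambda\ge2$ and $r_0,c,C,\beta>0$ that occur in it.

\begin{thm}\label{T:main}
Let $X\in\cX$, and suppose that for some $r_1>0$,
\begin{equation}\label{e:jumps}
\int_{B(x,r_1)^c}J(x,w)\,m(dw)>0\quad\hbox{for all }x\in\sX .
\end{equation}
For every open set $D\subset\sX$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] The scale invariant BHP holds for $X$ in $D$.
\item[\rm(ii)] For $z\in\partial D$, $r\le r_0$ and $h\in\cH(z,\Lambda r)$,
$$h(x)T_r(y)\le Ch(y)T_r(x)\quad\hbox{for }x,y\in D(z,r).$$
\item[\rm(iii)] Statement {\rm(ii)} holds for the diffusion $W$.
\item[\rm(iv)] For $x\in D$ and $r\le r_0$ with $\Lambda r<\ell(x)$,
$$G^W_{D(x,\Lambda r)}(y,w)\ge c\,\frac{T^W_r(y)\,T^W_r(w)}{V(x,r)\Psi(r)}\quad\hbox{for }y,w\in D(x,r).$$
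\end{enumerate}
If $D$ is connected, they are also equivalent to the following.
\begin{enumerate}
\item[\rm(v)] The scale invariant BHP holds for $W$ in $D$, and
\begin{equation}\label{e:decay}
\Psi(R)\,\omega_R^W(x)\ge c\,(R/r)^\beta\,\Psi(r)\,\omega^W_r(x)\quad\hbox{for }x\in D,\ 0<r\le R\le r_0 .
\end{equation}
\end{enumerate}
Condition \eqref{e:jumps} is needed only for the implication {\rm(i)}$\Rightarrow${\rm(ii)}.
\end{thm}

\begin{remark}
(a) Statements (iii)--(v) involve only $W$. Thus all processes in $\cX$ that satisfy \eqref{e:jumps} have the scale invariant BHP in the same open sets.

(b) As in \cite{Ai1}, the factor $\Lambda$ may depend on $D$, whereas \cite{CW1} uses a fixed ratio of radii. This freedom is needed even for Brownian motion: in a plane sector of opening close to $2\pi$, the set $D(z,2r)$ can have two components that both meet $B(z,r/2)$. If any two points of $D(z,r)$ can be joined in $D(z,3r/2)$, as in a convex domain, then chaining \eqref{e:P} below shows that one may take $\Lambda=2$ in (i) and (ii).
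\end{remark}

\begin{prp}\label{P:ex}
Let $\sX=\R^d$ with $d\ge2$, let $m$ be Lebesgue measure, and let $\Psi(r)=r^2$. The following processes belong to $\cX$ and satisfy \eqref{e:jumps}.
\begin{enumerate}
\item[\rm(a)] With $W$ the Brownian motion generated by $\Delta$: every L\'evy process with generator
$$
\cL f=\Delta f+b\cdot\nabla f+\int\big(f(\cdot+z)-f-\nabla f\cdot z\1_{\{|z|\le1\}}\big)j(z)\,dz,
$$
where $b\in\R^d$, $0<\int(1\wedge|z|^2)j(z)\,dz<\infty$, and
\begin{equation}\label{e:J}
j(z+w)\le Cj(z)\quad\hbox{for }z\neq0,\ |w|\le(|z|\wedge1)/2 .
\end{equation}
\item[\rm(b)] With $W$ the diffusion with Dirichlet form $\cE^W(u,v)=\frac12\int\nabla u\cdot a\nabla v$, where $a$ is measurable, symmetric, bounded and uniformly elliptic: the symmetric process with form
$$\cE^W(u,v)+\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy.$$
Here $J(x,y)=J(y,x)\asymp|x-y|^{-d}\phi(|x-y|)^{-1}$, and $\phi$ is continuous and increasing with $c(R/r)^{\beta_1}\le\phi(R)/\phi(r)\le C(R/r)^{\beta_2}$ for $r<R$, where $0<\beta_1\le\beta_2<2$.
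\end{enumerate}
\end{prp}

Class (a) contains $\Delta+\Delta^{\alpha/2}$ and all the subordinate Brownian motions of \cite[Theorem 1.10]{CW1}. For these processes, \eqref{e:decay} says that $\omega^W_R\ge c(r/R)^p\omega^W_r$ for some $p<2$.

We next make the criterion explicit. For a bounded domain $D\subset\R^d$, put $\delta(x):={\rm dist}(x,D^c)$ and consider the condition
\begin{equation}\label{e:SQ}
\omega^W_r(x)\ge c\,(\delta(x)/r)^p\quad\hbox{for }x\in D,\ \delta(x)\le r\le r_0,\quad\hbox{with some }p\in(0,2).
\end{equation}
We use the capacity density condition in the equivalent form (see \cite{An2})
\begin{equation}\label{e:CDC}
\omega^W_r(x)\le C(\delta(x)/r)^{\alpha_0}\quad\hbox{for }x\in D,\ r\le r_0,\quad\hbox{with some }\alpha_0>0 .
\end{equation}
It holds, for example, in every bounded simply connected plane domain. A \emph{Lipschitz polyhedron} is a Lipschitz domain that is the interior of a finite union of convex polytopes. If $D$ is convex or a Lipschitz polyhedron, let $\Gamma_z$ be its open tangent cone at $z\in\partial D$. Let $\lambda_1(z)$ be the first Dirichlet eigenvalue of the spherical Laplacian on $\Gamma_z\cap\mathbb S^{d-1}$.

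\begin{thm}\label{T:geo}
Let $W$ be Brownian motion in $\R^d$ with $d\geq2$, let $X\in\cX$ satisfy \eqref{e:jumps}, and let $D$ be a bounded domain.
\begin{enumerate}
\item[\rm(i)] If $D$ is uniform (for instance, Lipschitz), then the scale invariant BHP holds for $X$ in $D$ if and only if \eqref{e:SQ} holds.
\item[\rm(ii)] If $D$ satisfies \eqref{e:CDC}, then it holds if and only if $D$ is uniform and \eqref{e:SQ} holds.
\item[\rm(iii)] If $D$ is convex or a Lipschitz polyhedron, then it holds if and only if $\lambda_1(z)<2d$ for every $z\in\partial D$.
\end{enumerate}
\end{thm}

\begin{remark}
The cone condition of \cite{CW1} and the slope condition of \cite{LZ} are sharp for circular cones, but they are not necessary when $d\ge3$. Let $D$ be the intersection of two balls whose boundaries meet at an interior angle $\vartheta$. By (iii), the scale invariant BHP holds exactly when $\vartheta>\pi/2$, in every dimension. Those two conditions require $\vartheta>2\cos^{-1}(1/\sqrt d)$, a threshold that tends to $\pi$ as $d\to\infty$.
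\end{remark}

The proof of Theorem \ref{T:main} has three steps. First, (ii) forces $X$ to move through $D$ with non-negligible probability at every scale below the diameter of a component. Second, an induction on scales transfers the resulting lower bounds for potentials to any other process in $\cX$, using only the $L^1$ estimate (A4). Third, these bounds give a weak Harnack inequality up to the boundary, which implies (ii).

Several ingredients have earlier sources. Inequality (iv) is a scale invariant form of the uniform Hopf lemma of Morel and Oswald (see \cite{BC}). Boundary weak Harnack inequalities in smooth domains appear in \cite{Si}. The critical exponent $2$ is known from the integrability of superharmonic functions \cite{MS}, from the comparison of exit times with Green functions \cite{AAC}, and from the BHP with a right-hand side \cite{AS}. Following the positive and negative parts of a difference through the scales is an idea of De Silva and Savin \cite{DS}. Harmonic approximation in an integral norm, combined with sub-quadratic growth, is also used in \cite{LZ}.

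Section 2 proves Theorem \ref{T:main} and Section 3 proves Theorem \ref{T:geo}. Proposition \ref{P:ex} is proved in the Appendix.

\section{Scale invariant BHP in arbitrary open sets}

Fix an open set $D$ and $X,X'\in\cX$. Objects of $X'$ carry a prime, and dual objects carry a hat. We take the constants in (A1)--(A4) to be common to these processes, their duals and $W$. Sets and functions are universally measurable.

All radii are tacitly below a positive threshold. This threshold and the constants $c,C$ may change from line to line. They do not depend on the centres or radii of the balls, nor on the functions and sets being estimated. The symbol $o(1)$ denotes a quantity tending to $0$ as $r\to0$ with the same uniformity. We use the doubling of $V$ and $\Psi$ without comment, increasing $N$ when necessary. Put
$$I(x,r):=V(x,r)\Psi(r),\qquad \<f,g\>:=\int fg\,dm,\qquad \Tail(u;x,r):=\int_{B(x,r)^c}u\,J(x,\cdot)\,dm .$$

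We begin with some standard facts. If $B(y,s)\subset B(x,r)$, the strong Markov property gives $\cH(x,r)\subset\cH(y,s)$. It also gives $G_{x,r}\1_A\in\cH(y,s)$ if moreover $A\cap B(y,s)=\emptyset$. Each $h\in\cH(x,r)$ is the increasing limit of $H_{x,r}(h\wedge n)\in\cH(x,r)$, so it suffices to prove (ii) for bounded $h$. The killed processes are in weak duality \cite[Remark 13.26]{ChW}, so $\<f,G_Ug\>=\<g,\wh G_Uf\>$. By (A1), $T_U\le C\Psi(r)$ for $U\subset B(x,r)$.

If ${\rm dist}(A,U)\ge\sigma>0$ and $u\geq0$, the L\'evy system formula and (A3) give, on $U$,
\begin{equation}\label{e:LS}
H_U(u\1_A)=G_U\Big(\int_Au(w)J(\cdot,w)\,m(dw)\Big),\qquad H_U\1_A\le\frac{\ee(\sigma)}{\Psi(\sigma)}T_U .
\end{equation}
We shall also use an elementary fact about bounded sequences $a_n\ge0$:
\begin{equation}\label{e:iter}
a_n\le2^{-N-1}a_{n+1}+2^{Nn}b\ \hbox{ for all }n\ge0\quad\Longrightarrow\quad a_0\le2b .
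\end{equation}

The next two lemmas are variants of known estimates; compare \cite[Proposition 3.1]{CC}, \cite[Section 2]{CW1} and \cite[Theorem 3.4]{BKK2}.

\begin{lem}\label{L:exit}
For $x\in D$, we have $\Psi(r)\omega_r(x)\le CT_r(x)$, $T_{2r}(x)\le CT_r(x)$, and
\begin{equation}\label{e:annulus}
\Psi(r)\omega_r(x)\le CG_{x,r}\1_{B(x,r/2)^c}(x)+C\ee(r)T_r(x).
\end{equation}
Consequently, for fixed $k\geq2$ and any $x\in\sX$, we have $T_{x,kr}\le CT_r$ everywhere and $T_{x,kr}\asymp T_r$ on $B(x,r)$.
\end{lem}

\pf Let $r/2\le\rho<\rho+2\sigma\le r$, $\theta\in(0,1)$ and $S=\tau_{D(x,\rho)}$. On the event $\{\tau_{B(x,\rho+2\sigma)}\le\tau_D\}$ we have $X_S\notin B(x,\rho)$, and one of three things happens: $X_S\notin B(x,\rho+\sigma)$; or $X$ leaves $B(X_S,\sigma)$ within time $\theta\Psi(\sigma)$ after $S$; or $\tau_{D(x,r)}>\theta\Psi(\sigma)$. By \eqref{e:LS}, (A1) and Markov's inequality,
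$$\omega_{\rho+2\sigma}(x)\le C\theta\,\omega_\rho(x)+C\theta^{-1}(r/\sigma)^NT_r(x)/\Psi(r).$$
Choose $\theta$ small and apply \eqref{e:iter} along the radii $(1+2^{-n})r/2$. This proves the first inequality. The second follows from it and
\begin{equation}\label{e:incr}
T_{2r}(x)-T_r(x)=H_{x,r}T_{x,2r}(x)\le C\Psi(r)\omega_r(x).
\end{equation}

For \eqref{e:annulus}, let $S=\tau_{D(x,5r/8)}$. By \eqref{e:LS}, $\P_x(X_S\notin B(x,3r/4))\le C\ee(r)T_r(x)/\Psi(r)$. For $y\in B(x,3r/4)\setminus B(x,5r/8)$,
$$\Psi(r)\omega_{x,r}(y)\le\Psi(r)\omega_{r/8}(y)\le CT_{r/8}(y)\le CG_{x,r}\1_{B(x,r/2)^c}(y).$$
Now use the strong Markov property at $S$. The last assertion follows by inclusion of balls. \qed

\begin{lem}\label{L:sup}
Let $x\in\sX$, and let $u\ge0$ be bounded and vanish on $B(x,4r)\setminus D$.
\begin{enumerate}
\item[\rm(a)] For $y\in D(x,r)$,
$$c\Tail(u;x,2r)\le \frac{H_{y,r/2}u(y)}{T_r(y)}\le \frac C{\Psi(r)}\sup_{B(x,2r)}u+C\Tail(u;x,2r).$$
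\item[\rm(b)] Suppose that $a\ge0$ and that $u(y)\le\E_y[u(X_S)+aS]$ for all $y\in D(x,4r)$ and all stopping times $S\le\tau_{D(x,4r)}$. Put
$$Q:=a+I(x,r)^{-1}\int_{B(x,4r)}u\,dm+\Tail(u;x,4r).$$
Then $u\le C\Psi(r)Q$ on $B(x,2r)$, and $u\le CT_rQ$ on $B(x,r)$.
\item[\rm(c)] If $u\in\cH(x,4r)$ and $u\ge cT_rI(x,r)^{-1}\int_{B(x,4r)}u\,dm$ on $D(x,r)$, then $u\asymp T_rQ$ on $D(x,r)$, where $Q$ is taken with $a=0$.
\end{enumerate}
\end{lem}

\pf (a) Exit points in $B(x,2r)$ contribute at most $\omega_{r/2}(y)\sup_{B(x,2r)}u$. By \eqref{e:LS} and (A3), the other exit points contribute an amount comparable to $T_{r/2}(y)\Tail(u;x,2r)$. Apply Lemma \ref{L:exit}.

(b) By (A3), $\Tail(u;y,\sigma)\le C(r/\sigma)^NQ$ for $y\in B(x,3r)$ and $\sigma\le r$. Write $u^*(\rho):=\sup_{B(x,\rho)}u$. Let $2r\le\rho<\rho+2\sigma\le3r$ and $y\in D(x,\rho)$. Put $\tau=\tau_{D(y,\sigma)}$, $t=\theta\Psi(\sigma)$ with $\theta\in(0,1)$, and $S=t\wedge\tau$. We split $\E_yu(X_S)$ into three parts.

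The event $\{t<\tau\}$ contributes at most $C\theta^{-N}V(y,\sigma)^{-1}\int_{B(x,4r)}u\,dm$, by (A2). On $\{\tau\le t,\ X_\tau\in B(y,2\sigma)\}$ we have $u(X_\tau)=0$ unless $\tau_{B(y,\sigma)}\le t$, so this event contributes at most $C\theta u^*(\rho+2\sigma)$. The rest is at most $C\Psi(r)(r/\sigma)^NQ$, by \eqref{e:LS}. Hence
$$u^*(\rho)\le C\theta u^*(\rho+2\sigma)+C\theta^{-N}(r/\sigma)^N\Psi(r)Q .$$
Take $\theta$ small and use \eqref{e:iter} along the radii $(3-2^{-n})r$. This gives the first bound. The second follows from (a), because $u(y)\le H_{y,r/2}u(y)+aT_r(y)$.

(c) Since $u(y)=H_{y,r/2}u(y)$, the hypothesis and (a) give the lower bound. The upper bound is (b). \qed

\smallskip

We call $h\ge0$ \emph{superharmonic in} an open set $\Omega$ if $\E_y[h(X_S);S<\tau_\Omega]\le h(y)$ for all $y\in\Omega$ and all stopping times $S$. Examples are $G_\Omega f$ and $H_\Omega f$ with $f\ge0$, and excessive functions of the killed process. The following facts are classical.

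\begin{lem}\label{L:dom}
Let $h$ be superharmonic in $\Omega\subset B(x,r)$.
\begin{enumerate}
\item[\rm(a)] If $f\ge0$ is bounded and $h\ge G_\Omega f$ on $\Omega\cap\{f>0\}$, then $h\ge G_\Omega f$ on $\Omega$. In particular, $h\ge a$ on $F\cap\Omega$ implies $h\ge ca\Psi(r)^{-1}G_\Omega\1_F$.
\item[\rm(b)] If $h$ is bounded, it is the $L^1(\Omega)$-limit of potentials $G_\Omega f_n\le h$ with bounded $f_n\ge0$.
\end{enumerate}
\end{lem}

\pf (a) For compact $A\subset\Omega\cap\{f>0\}$, stopping at the entrance time of $A$ gives $G_\Omega(f\1_A)\le h$. Use the inner regularity of the measure $G_\Omega(y,\cdot)$.

(b) Let $P_t$ be the killed semigroup and $f_n=n(h-P_{1/n}h)$. Then $G_\Omega f_n=n\int_0^{1/n}P_th\,dt\le h$, and $\int_\Omega P_th\,dm=\int_\Omega h\wh P_t1\,dm\to\int_\Omega h\,dm$ as $t\to0$. \qed

\smallskip

We say that {\bf(WH)} holds for $X$ if there are $\Lambda\ge2$ and $r_0,c>0$ with the following property. If $x\in D$, $r\le r_0$, $\Lambda r<\ell(x)$, and $h$ is bounded and superharmonic in $D(x,\Lambda r)$, then
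$$h(y)\ge c\,\frac{T_r(y)}{I(x,r)}\int_{D(x,r)}h\,dm\quad\hbox{for }y\in D(x,r).$$

\begin{prp}\label{P:WHP}
If {\rm(WH)} holds for $X$ and for $W$, then {\rm(ii)} holds for $X$.
\end{prp}

\pf Take a common $\Lambda$ in (WH). Since $W$ has continuous paths, $\1_{D_x}$ is superharmonic for $W$ in $D(x,\Lambda r)$. So (WH) gives $D(x,r)\subset D_x$ when $r\le r_0$ and $\Lambda r<\ell(x)$. Hence
\begin{equation}\label{e:sep}
{\rm dist}(D_x,D\setminus D_x)\ge\ell(x)/(2\Lambda)\quad\hbox{if }\ell(x)\le r_0 .
\end{equation}
Let $z\in\partial D$, and let $h\in\cH(z,(7\Lambda+7)r)$ be bounded. If some $x\in D(z,3r)$ has $\ell(x)>7\Lambda r$, apply (WH) at $(x,7r)$ and then Lemma \ref{L:sup}(c) at $(z,r)$. This gives the inequality in (ii).

Otherwise every $y\in D(z,3r)$ has $\ell:=\ell(y)\le7\Lambda r$. By \eqref{e:sep}, $h$ vanishes outside $D_y\cup A$, where $A:=\{w:{\rm dist}(w,D_y)\ge\ell/(2\Lambda)\}$. By \eqref{e:LS} and (A3),
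$$h(y)=H_{D_y}h(y)\le C\Psi(\ell)\int_Ah\,J(y,\cdot)\,dm .$$
Let $2r\le\rho<\rho+\sigma\le3r$, $y\in D(z,\rho)$ and $h^*(\rho):=\sup_{B(z,\rho)}h$. Split the integral at $B(z,\rho+\sigma)$ and apply (A3) to both parts. We get
$$h^*(\rho)\le o(1)\,h^*(\rho+\sigma)+C(r/\sigma)^N\Psi(r)\Tail(h;z,2r).$$
By \eqref{e:iter}, $h^*(2r)\le C\Psi(r)\Tail(h;z,2r)$. Lemma \ref{L:sup}(a) now gives $h\asymp T_r\Tail(h;z,2r)$ on $D(z,r)$. \qed

\smallskip

The next lemma allows us to exchange the source of a potential and the place where it is observed.

\begin{lem}\label{L:rev}
Fix $k\ge1$ and $\eta>0$, and let $\Omega=D(x,kr)$. For $r$ small depending on $k$ and $\eta$, the following hold with $c$ depending on $k$.
\begin{enumerate}
\item[\rm(a)] Let $y\in D$, $r/k\le s\le r$ and $B(y,s)\subset B(x,kr)\setminus A$. If $G_\Omega\1_A(y)\ge\eta T_r(y)$, then $\<\1_{B(y,s)},G_\Omega\1_A\>\ge c\eta I(x,r)$.
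\item[\rm(b)] If $\<\1_{A'},G_\Omega\1_A\>\ge\eta I(x,r)$, then $\<\1_A,G_\Omega\1_{A'}\>\ge\eta I(x,r)/2$, and $G_\Omega\1_{A'}\ge c\eta T_r$ at some point of $A\cap\Omega$.
\end{enumerate}
\end{lem}

\pf (a) The function $u=G_\Omega\1_A$ belongs to $\cH(y,s)$ and is at most $C\Psi(r)$. Thus $\Tail(u;y,s)=o(1)$, and Lemma \ref{L:sup}(b) at $(y,s/4)$ gives $\eta\le CI(x,r)^{-1}\int_{B(y,s)}u\,dm+o(1)$.

(b) By (A4) and the symmetry of $W$, the two inner products differ by $o(1)I(x,r)$. The last assertion follows because $m(\Omega)\le CV(x,r)$ and $T_r\le C\Psi(r)$. \qed

\smallskip

\emph{From here to the end of Proposition \ref{P:WH}, we assume that {\rm(ii)} holds for $X$.} After enlarging $\Lambda$, we have $\Lambda\ge4K$ and
\begin{equation}\label{e:P}
\sup_{D(x,r)}\frac h{T_r}\le C\inf_{D(x,r)}\frac h{T_r}\quad\hbox{for all }x\in D\hbox{ and }h\in\cH(x,\Lambda r).
\end{equation}
Indeed, if $B(x,4Kr)\subset D$, this follows from the lower bound in (A2) and Lemma \ref{L:sup}(c). Otherwise $B(x,4Kr)$ contains a point $z\in\partial D$, and we apply (ii) at $(z,5Kr)$.

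For $x\in D$, put
$$q_r(x):=\Psi(r)\omega_r(x)/T_r(x).$$
This ratio is bounded by Lemma \ref{L:exit}. We first show that a positive lower bound for it, however small, improves to a fixed lower bound at all smaller scales.

\begin{lem}\label{L:gap}
There is $\eta_0>0$ with the following properties. If $B(x,r)\subset D$, then $q_r(x)\ge\eta_0$. For each $\eta>0$, if $r$ is small depending on $\eta$ and $q_{2\Lambda r}(x)\ge\eta$, then $q_s(x)\ge\eta_0$ for all $s\le r$.
\end{lem}

\pf The first claim follows from (A1), since $\omega_r(x)=1$ in that case. For the second, let $h=\omega_{x,2\Lambda r}$ and $\kappa=h(x)/T_r(x)$, so that $\kappa\ge c\eta/\Psi(r)$. By \eqref{e:P}, $h\le C\kappa\Psi(r)$ on $B(x,2r)$. Also $h\le1$ everywhere. By \eqref{e:LS},
$$\kappa T_r(x)=H_{x,r}h(x)\le C\kappa\Psi(r)\omega_r(x)+\ee(r)T_r(x)/\Psi(r).$$
Thus $1\le Cq_r(x)+C\ee(r)/\eta$. For small $r$ this gives $q_r(x)\ge\eta_0$, with $\eta_0$ independent of $\eta$.

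For $s\in[r/(2\Lambda),r]$, the monotonicity of $\omega_s$ and $T_s$ in $s$ gives $q_{2\Lambda s}(x)\ge c\eta$. So the same argument gives $q_s(x)\ge\eta_0$. Repeated application with $\eta=\eta_0$ covers all smaller $s$. \qed

\smallskip

We call the pair $(x,r)$ \emph{conducting} if $x\in D$ and $q_s(x)\ge\eta_0$ for all $s\le r$. Put
$$M:=4\Lambda+3,\qquad L:=2M .$$

\begin{prp}\label{P:cond}
If $x\in D$ and $\ell(x)>Lr$, then $(y,2r)$ is conducting for every $y\in D(x,2r)$.
\end{prp}

\pf We may assume in addition that $q_r(x)\ge\eta_0$. Indeed, this hypothesis holds at the radius $2^{-n}r$ for large $n$, and the conclusion at one radius gives the hypothesis at twice that radius.

Let $\Omega=D(x,Lr)$ and $s=r/(100\Lambda)$. By \eqref{e:annulus}, $G_\Omega\1_{B(x,r)\setminus B(x,r/2)}(x)\ge cT_r(x)$. Cover this annulus by boundedly many balls of radius $s$ centred in it. One of them, $A'=B(w,s)$, satisfies $G_\Omega\1_{A'}(x)\ge cT_r(x)$. Let $A=B(x,s)$. By Lemma \ref{L:rev}, $G_\Omega\1_A\ge cT_r$ at some $w'\in A'\cap D$. Applying \eqref{e:P} at $(x,3s)$ and at $(w',4s)$, we obtain
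\begin{equation}\label{e:two}
G_\Omega\1_{A'}\ge cT_r\ \hbox{ on }B(x,3s),\qquad G_\Omega\1_A\ge cT_r\ \hbox{ on }B(w,3s).
\end{equation}

Since $\ell(x)>2Mr$, there is a path in $D$ from $x$ that ends on first reaching a point $x'$ with $\dd(x,x')=Mr$. Let $y_1$ be its last point in $\overline{B}(x,2s)\cup\overline{B}(w,2s)$, and let $\gamma$ be the part from $y_1$ to $x'$. One of the two potentials in \eqref{e:two}, call it $u$, satisfies $u(y_1)\ge cT_r(y_1)$.

The path $\gamma$ keeps distance at least $2s$ from both $x$ and $w$. Hence $u\in\cH(y,s)$ for every $y\in\gamma$. Cover $\gamma$ by boundedly many balls of radius $s/\Lambda$ centred on $\gamma$. As $\gamma$ is connected, any two of these balls are linked by a chain in which consecutive balls share a point of $\gamma$. So \eqref{e:P} gives $u(x')\ge cT_r(x')$, and therefore $G_\Omega\1_{B(x,2r)}(x')\ge cT_r(x')$.

By Lemma \ref{L:rev}, $G_\Omega\1_{B(x',r)}\ge cT_r$ at some point of $D(x,2r)$. By \eqref{e:P}, this holds at every $y\in D(x,2r)$. The balls $B(y,4\Lambda r)$ and $B(x',r)$ are disjoint, so
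$$cT_r(y)\le G_\Omega\1_{B(x',r)}(y)\le C\Psi(r)\omega_{4\Lambda r}(y).$$
Thus $q_{4\Lambda r}(y)\ge c$, and Lemma \ref{L:gap} completes the proof. \qed

\smallskip

We call a set $F\subset B(x,r)$ \emph{$\eta$-heavy in} $B(x,r)$ if $\int_FT_r\,dm\ge\eta I(x,r)$. This notion, like that of a conducting pair, always refers to the process $X$.

\begin{prp}\label{P:three}
There are $\eta_1,\beta>0$ such that the following hold whenever $(x,Mr)$ is conducting.
\begin{enumerate}
\item[\rm(a)] $\int_{B(x,r)}T_r\,dm\ge2\eta_1I(x,r)$.
\item[\rm(b)] $T_{x,r}\ge c\rho^{-\beta}T_{x,\rho r}$ for $0<\rho\le1$.
\item[\rm(c)] For each $\eta>0$ there is $c_\eta>0$ such that, for $r$ small depending on $\eta$, $G_{x,Lr}\1_F\ge c_\eta T_{x,r}$ for every $F$ that is $\eta$-heavy in $B(x,r)$.
\end{enumerate}
\end{prp}

\pf Let $\Omega=D(x,Lr)$, $B=B(x,r)$ and $I=I(x,r)$. By \eqref{e:annulus} at radius $Mr$ and a covering argument, there is a ball $A=B(w,r)$ with $w\in D$, $Mr/2\le\dd(x,w)<Mr$ and $G_\Omega\1_A(x)\ge cT_r(x)$. By the choice of $M$, the ball $B(x,\Lambda r)$ misses $A$ and the ball $B(w,\Lambda r)$ misses $B$. Both lie in $B(x,Lr)$. So \eqref{e:P} and Lemma \ref{L:rev} give
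\begin{equation}\label{e:far}
G_\Omega\1_A\ge cT_r\ \hbox{ on }B,\qquad\<\1_B,G_\Omega\1_A\>\ge cI,\qquad\<\1_A,G_\Omega\1_B\>\ge cI .
\end{equation}
Since $G_\Omega\1_A\le CT_r$, the second inequality proves (a). The first gives
$$T_{x,Lr}\ge G_\Omega\1_B+G_\Omega\1_A\ge(1+c)T_{x,r}.$$
Applying this at the radii $L^{-n}r$ proves (b).

Now let $F$ be $\eta$-heavy. By \eqref{e:far}, $\<\1_F,G_\Omega\1_A\>\ge c\eta I$. Lemma \ref{L:rev}(b) and \eqref{e:P} at $(w,r)$ give $G_\Omega\1_F\ge c\eta T_r$ on $A$.

Let $A_1=A\cap\{T_r\ge\theta\Psi(r)\}$. Since $G_\Omega\1_B\le CT_r$, the last inequality in \eqref{e:far} gives $\<\1_{A_1},G_\Omega\1_B\>\ge cI$ for a small fixed $\theta$. Lemma \ref{L:rev}(b) and \eqref{e:P} at $(x,r)$ give $G_\Omega\1_{A_1}\ge cT_r$ on $B$. Finally $G_\Omega\1_F\ge c\eta\theta\Psi(r)$ on $A_1$. By Lemma \ref{L:dom}(a),
$$G_\Omega\1_F\ge c\eta\theta\,G_\Omega\1_{A_1}\ge c_\eta T_{x,r}. \qed$$

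The next proposition is the main step. It turns the integral estimate (A4) into a pointwise bound for $X'$. The gain $\rho^{-\beta}$ in Proposition \ref{P:three}(b) compensates for the constants lost at each scale.

\begin{prp}\label{P:transfer}
For each $\eta\in(0,\eta_1]$ there is $\kappa>0$ such that, for $r$ small depending on $\eta$, the following holds. If $(x,Mr)$ is conducting and $F$ is $\eta$-heavy in $B(x,r)$, then
\begin{equation}\label{e:S}
G'_{x,Lr}\1_F(x)\ge\kappa T'_r(x).
\end{equation}
\end{prp}

\pf An $\eta$-heavy set has $m(F)\ge c\eta V(x,r)$. So if $B(x,Kr)\subset D$, then (A2) gives \eqref{e:S} with some constant $\kappa_0>0$. Put $\kappa=\min\{1,\kappa_0,c_\eta/2\}$.

We shall find $\rho\in(0,1/(4L))$ such that, for all small $r$, the assertion at $(x,\rho r)$ implies the assertion at $(x,r)$. This suffices, since the assertion holds at $(x,\rho^nr)$ for large $n$. Below, $c$, $C$ and $C_1$ do not depend on $\rho$, while $o(1)$ refers to $r\to0$ with $\rho$ fixed.

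Put $s=L\rho r$ and
$$v:=G'_{x,Lr}\1_F-\kappa T'_{x,r},\qquad g:=|G'_{x,Lr}\1_F-G_{x,Lr}\1_F|+|T'_{x,r}-T_{x,r}| .$$
We must show that $v(x)\ge0$. By Proposition \ref{P:three}(c) and (A4),
\begin{equation}\label{e:v}
v\ge\kappa T_{x,r}-g,\qquad\int g\,dm=o(1)I(x,s).
\end{equation}
For $y\in D(x,r)$ and stopping times $S\le\tau'_{D(x,r)}$,
\begin{equation}\label{e:dyn}
v(y)=\E_y\Big[v(X'_S)+\int_0^S(\1_F-\kappa)(X'_t)\,dt\Big],\qquad\hbox{where }|\1_F-\kappa|\le1 .
\end{equation}

\emph{The negative part.} The function $v^-=\max\{-v,0\}$ vanishes off $D$ and is at most $\min\{g,C\Psi(r)\}$. By \eqref{e:dyn}, it satisfies the hypothesis of Lemma \ref{L:sup}(b) for $X'$ at $(x,s)$, with $a=1$. By \eqref{e:v} and (A3), the corresponding $Q$ is $1+o(1)$. Hence $v^-\le C\Psi(s)$ on $B(x,2s)$. By Lemma \ref{L:exit} and \eqref{e:LS},
$$H'_{x,s}v^-(x)\le C\Psi(s)\omega'_s(x)+C\Psi(r)\frac{\ee(s)}{\Psi(s)}T'_s(x)\le C_1T'_s(x)$$
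for small $r$. Put $h:=H'_{x,s}v^+$. Taking $S=\tau'_{D(x,s)}$ in \eqref{e:dyn}, we get
\begin{equation}\label{e:h}
v(x)\ge h(x)-(C_1+1)T'_s(x),\qquad h\ge v-C\Psi(s)\ \hbox{ on }D(x,s).
\end{equation}

\emph{The positive part.} Let
$$F_1:=\{y\in B(x,\rho r):\ T_{\rho r}(y)\ge\eta_1\Psi(\rho r)/2,\ g(y)\le\Psi(s)\}.$$
By Proposition \ref{P:three}(a) at radius $\rho r$, \eqref{e:v} and Markov's inequality,
$$\int_{F_1}T_{\rho r}\,dm\ge(3\eta_1/2-o(1))I(x,\rho r).$$
So $F_1$ is $\eta$-heavy in $B(x,\rho r)$ for small $r$. On $F_1$, Proposition \ref{P:three}(b) gives
$$T_{x,r}\ge c\rho^{-\beta}T_{x,2\rho r}\ge c\rho^{-\beta}T_{\rho r}\ge c\rho^{-\beta}\Psi(s).$$
By \eqref{e:v} and \eqref{e:h}, $h\ge(c\kappa\rho^{-\beta}-C)\Psi(s)$ on $F_1$. For small $\rho$ this is at least $\frac c2\kappa\rho^{-\beta}\Psi(s)$. Lemma \ref{L:dom}(a) and the assertion at $(x,\rho r)$ now give
$$h(x)\ge c\kappa\rho^{-\beta}G'_{x,s}\1_{F_1}(x)\ge c\kappa^2\rho^{-\beta}T'_{\rho r}(x)\ge c\kappa^2\rho^{-\beta}T'_s(x).$$
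Fix $\rho$ so small that also $c\kappa^2\rho^{-\beta}\ge C_1+1$, and then fix the threshold for $r$. By \eqref{e:h}, $v(x)\ge0$. \qed

\begin{prp}\label{P:WH}
Property {\rm(WH)} holds for $X'$.
\end{prp}

\pf Let $x\in D$ with $\ell(x)>LMr$, and put $\Omega=D(x,3Lr)$. By Proposition \ref{P:cond}, $(y,2Mr)$ is conducting for every $y\in D(x,r)$.

Let $F\subset D(x,r)$ be $\eta_1$-heavy in $B(x,r)$. Then $F$ is $c\eta_1$-heavy in $B(y,2r)$ for each such $y$. Proposition \ref{P:transfer}, applied at $(y,2r)$ to $X'$ and to its dual, gives
\begin{equation}\label{e:both}
G'_\Omega\1_F\ge cT'_r,\qquad\wh G'_\Omega\1_F\ge c\wh T'_r\ge c_1\wh G'_\Omega\1_{D(x,r)}\qquad\hbox{on }D(x,r).
\end{equation}
By Lemma \ref{L:dom}(a), $\wh G'_\Omega\1_F\ge c_1\wh G'_\Omega\1_{D(x,r)}$ on all of $\Omega$. Let $h$ be bounded and superharmonic for $X'$ in $\Omega$. Duality and Lemma \ref{L:dom}(b) yield
$$\int_Fh\,dm\ge c_1\int_{D(x,r)}h\,dm=:aV(x,r).$$
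We may assume $a>0$. The set $D(x,r)\cap\{h<a\}$ violates this inequality, so it is not $\eta_1$-heavy. By Proposition \ref{P:three}(a), the set $F_2=D(x,r)\cap\{h\ge a\}$ is therefore $\eta_1$-heavy. By Lemma \ref{L:dom}(a) and \eqref{e:both},
$$h\ge ca\Psi(r)^{-1}G'_\Omega\1_{F_2}\ge ca\Psi(r)^{-1}T'_r\quad\hbox{on }D(x,r).$$
This is (WH), with $LM$ in place of $\Lambda$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{T:main}.}
\emph{(i)$\Leftrightarrow$(ii).} Clearly (ii) implies (i). For the converse we argue as in \cite{CW1}. By \eqref{e:LS}, (A3) and Lemma \ref{L:exit}, the function $h_2=H_{z,\Lambda r}\1_{B(z,2\Lambda r)^c}\in\cH(z,\Lambda r)$ is comparable to $T_r\Tail(1;z,2\Lambda r)$ on $D(z,r)$. The last factor is positive by \eqref{e:jumps}, so (i) gives (ii).

\emph{(ii)$\Leftrightarrow$(iii).} If (ii) holds for one process in $\cX$, then (WH) holds for every process in $\cX$, by Proposition \ref{P:WH}. By Proposition \ref{P:WHP}, (ii) then holds for every process in $\cX$.

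\emph{(iii)$\Leftrightarrow$(iv).} In this step and the next, all objects refer to $W$. If (iii) holds, so does (WH). Apply it at $(x,2r)$ to $G_\Omega(\cdot,w)\wedge n$, where $\Omega=D(x,2\Lambda r)$, and let $n\to\infty$. Since $G_\Omega\1_{B(x,2r)}(w)\ge T_r(w)$ for $w\in D(x,r)$, we obtain (iv).

Conversely, assume (iv). Let $\Omega=D(x,\Lambda r)$ and $y\in D(x,r)$. By Lemma \ref{L:exit},
$$G_\Omega(y,\cdot)\ge a\,G_\Omega\1_{D(x,r)}\ \hbox{ on }D(x,r),\qquad\hbox{where }a=cT_r(y)/I(x,r).$$
By Lemma \ref{L:dom}(a), this holds on $\Omega$. Hence $G_\Omega f(y)\ge a\int_{D(x,r)}G_\Omega f\,dm$ for $f\ge0$. Lemma \ref{L:dom}(b) gives (WH) for $W$, and Proposition \ref{P:WHP} gives (iii).

\emph{(iii)$\Leftrightarrow$(v) for connected $D$.} Assume (iii). The scale invariant BHP for $W$ is immediate. Since $\ell$ is constant, Proposition \ref{P:cond} shows that every pair $(x,r)$ with $x\in D$ and $r$ small is conducting. With Lemma \ref{L:exit}, this gives
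\begin{equation}\label{e:Tomega}
T_r(x)\asymp\Psi(r)\omega_r(x)\quad\hbox{for }x\in D .
\end{equation}
Now \eqref{e:decay} is Proposition \ref{P:three}(b), evaluated at $x$.

Conversely, assume (v). By \eqref{e:incr} and \eqref{e:decay},
$$T_r(x)\le C\sum_{n\ge1}\Psi(2^{-n}r)\,\omega_{2^{-n}r}(x)\le C\Psi(r)\omega_r(x),$$
so \eqref{e:Tomega} holds. On $D(z,r)$ we have $\omega_{2\Lambda r}\le\omega_{z,\Lambda r}\le\omega_r$, and hence $\omega_{z,\Lambda r}\asymp T_r/\Psi(r)$. The BHP for $W$ with $h_2=\omega_{z,\Lambda r}$ gives (iii). \qed

\section{Scale invariant BHP in Euclidean domains}

In this section all objects refer to Brownian motion, and we drop the superscript $W$. Recall that $D$ is \emph{uniform} if any $x,y\in D$ are joined by a curve of length at most $C|x-y|$ such that, at each of its points, $\delta$ is at least $c$ times the length of the shorter of the two subarcs.

We use two known results. The scale invariant BHP holds for $\Delta$ in every bounded uniform domain \cite[Theorem 1]{Ai1}. Also, a domain is uniform if it satisfies the interior corkscrew condition and the Harnack chain condition \cite[Section 2]{AHMNT}.

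\medskip

\noindent{\bf Proof of Theorem \ref{T:geo}(i).}
By Theorem \ref{T:main} and Aikawa's theorem, we need only show that \eqref{e:SQ} is equivalent to
\begin{equation}\label{e:quot}
\omega_R(x)\ge c(r/R)^p\omega_r(x)\quad\hbox{for }x\in D\hbox{ and small }r\le R,
\end{equation}
with some $p\in(0,2)$. Taking $r=\delta(x)$ in \eqref{e:quot} gives \eqref{e:SQ}.

Conversely, assume \eqref{e:SQ}, and let $\Lambda$ be the factor in the BHP for $\Delta$. If $\delta(x)\ge r/(2\Lambda)$, then \eqref{e:quot} is immediate. Otherwise let $z$ be a boundary point nearest to $x$. By uniformity there is $y\in D(z,r/(2\Lambda))$ with $\delta(y)\ge cr$. Compare $\omega_{z,2R}$ with $\omega_{z,r/2}\le1$ by the BHP. This gives
\begin{align*}
\omega_R(x)&\ge\omega_{z,2R}(x)\ge c\,\omega_{z,2R}(y)\,\omega_{z,r/2}(x)\\
&\ge c\,\omega_{3R}(y)\,\omega_r(x)\ge c(r/R)^p\omega_r(x). \qed
\end{align*}

\noindent{\bf Proof of Theorem \ref{T:geo}(ii).}
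By (i), it suffices to show that the scale invariant BHP for $X$ forces $D$ to be uniform. We may use statements (iii) and (iv) of Theorem \ref{T:main}, and hence \eqref{e:Tomega}. By Proposition \ref{P:three}(a), every small ball $B(x,r)$ with $x\in D$ contains a point $y$ with $T_r(y)\ge cr^2$. By \eqref{e:Tomega} and \eqref{e:CDC}, $\delta(y)\ge cr$. This is the corkscrew condition.

For the Harnack chain condition, let $|y-w|<r$ and $\delta(y)\wedge\delta(w)\ge\theta r$, where $\theta\in(0,1)$ and $r$ is small. In the rest of this proof constants may depend on $\theta$. Put $g=G_{D(w,\Lambda r)}(\cdot,w)$. Since $T_r(y),T_r(w)\ge cr^2$, statement (iv) gives $g(y)>a:=cr^{2-d}$. By the maximum principle, the set $\{g>a\}$ is connected, and it contains $w$.

Outside $B(w,\theta r/4)$ we have $g\le Cr^{2-d}$. So if $g(y')>a$ and $|y'-w|\ge\theta r/2$, then $a<g(y')\le Cr^{2-d}\omega_{\theta r/4}(y')$. By \eqref{e:CDC}, $\delta(y')\ge cr$. The same bound is clear when $|y'-w|<\theta r/2$. Thus $y$ and $w$ are joined in $B(w,\Lambda r)$ by a curve on which $\delta\ge cr$. This yields a Harnack chain whose length is bounded in terms of $\theta$.

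For radii bounded away from $0$, both conditions follow from the boundedness and connectedness of $D$. Hence $D$ is uniform. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{T:geo}(iii).}
These domains are Lipschitz, so (i) applies. Let $\Gamma$ be a Lipschitz cone with vertex $0$. Let $\lambda_1$ and $\varphi>0$ be the first Dirichlet eigenvalue and eigenfunction of its cross-section, and define $p_\Gamma>0$ by $p_\Gamma(p_\Gamma+d-2)=\lambda_1$. Then $p_\Gamma<2$ if and only if $\lambda_1<2d$. The function $u_\Gamma(x)=|x|^{p_\Gamma}\varphi(x/|x|)$ is harmonic in $\Gamma$ and vanishes on $\partial\Gamma$. Use a superscript $\Gamma$ for quantities computed with $\Gamma$ in place of $D$. The classical BHP and scaling give
\begin{equation}\label{e:cone}
\omega^\Gamma_{0,r}(x)\asymp r^{-p_\Gamma}u_\Gamma(x)\quad\hbox{for }x\in\Gamma\cap B(0,r/2).
\end{equation}

\emph{Necessity.} Near $z$, the domain $D$ lies in $z+\Gamma_z$. For a unit vector $e\in\Gamma_z$ we have $\delta(z+se)\ge cs$ for small $s$. Fix a small $r$. By \eqref{e:SQ} and \eqref{e:cone}, $cs^p\le\omega_r(z+se)\le Cs^{p_{\Gamma_z}}$ as $s\to0$. Hence $p_{\Gamma_z}\le p<2$.

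\emph{Sufficiency for convex domains.} By compactness it is enough to prove \eqref{e:SQ} for $x$ near a given $z\in\partial D$. Exhausting $\Gamma_z$ from inside, choose a convex cone $\Gamma$ with $p_\Gamma<2$ whose closed cross-section $\Sigma$ lies in $\Gamma_z$. Then $z+a\Sigma\subset D$ for some $a>0$, so $x'+a\Sigma\subset D$ for all $x'$ near $z$. By convexity, $x'+(\Gamma\cap B(0,a))\subset D$ for all $x'\in D$ near $z$. Fix a unit vector $e\in\Gamma$ and take $x'=x-\delta(x)e/2$. For $\delta(x)\le r\le a/2$, \eqref{e:cone} gives
$$\omega_r(x)\ge\omega^\Gamma_{0,2r}(\delta(x)e/2)\ge c(\delta(x)/r)^{p_\Gamma}.$$

\emph{Sufficiency for polyhedra.} Near $z$, the domain coincides with $z+\Gamma$, where $\Gamma=\Gamma_z$. So it is enough to find $p<2$ such that
\begin{equation}\label{e:poly}
\omega_r^\Gamma(x)\ge c(\delta_\Gamma(x)/r)^p\quad\hbox{for }x\in\Gamma,\ r\ge\delta_\Gamma(x).
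\end{equation}
Let $E$ be the largest linear space with $\Gamma+E=\Gamma$. We use downward induction on $\dim E$. If $\dim E=d-1$, then $\Gamma$ is a half-space and $p=1$ works.

In general, by translation along $E$ and scaling, we may assume that $x\perp E$ and $|x|=1$. Near each unit vector $w\in\partial\Gamma\cap E^\perp$, the cone $\Gamma$ coincides with a translate of a tangent cone of $D$ that is invariant under $E+\R w$. By compactness and the induction hypothesis, there are $p\in[p_\Gamma,2)$ and $r_1>0$ such that \eqref{e:poly} holds for $r\le r_1$. The classical BHP, used as in the proof of (i), gives $u_\Gamma(x)\ge c\,\omega^\Gamma_{r_1}(x)\ge c\,\delta_\Gamma(x)^p$. For $r\ge r_1$, \eqref{e:cone} then yields
$$\omega^\Gamma_r(x)\ge\omega^\Gamma_{0,r+3}(x)\ge c\,u_\Gamma(x)(r+3)^{-p_\Gamma}\ge c(\delta_\Gamma(x)/r)^p . \qed$$

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{P:ex}.}
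Both classes are closed under duality, so it suffices to treat $X$. We check (A1)--(A3) for each class, and then (A4) for both.

\emph{Class (a).} Here $J(x,w)=j(w-x)$. Put
$$\ee(r):=r|b|+\int\min\{|z|^2,r|z|,r\}\,j(z)\,dz .$$
By dominated convergence, $\ee(0+)=0$. For $r\le1$ we have $r^2\int_{|z|\ge r}j\le\ee(r)$. Splitting the jumps at $|z|=r$ and $|z|=1$ gives
\begin{equation}\label{e:test}
\|(\cL-\Delta)f\|_\infty\le C\ee(r)\big(r^{-2}\|f\|_\infty+r^{-1}\|\nabla f\|_\infty+\|D^2f\|_\infty\big).
\end{equation}

Let $\sigma\le r\le1/3$, $|z|,|z'|\ge\sigma$ and $|z-z'|\le r$. One can pass from $z$ to $z'$ in $O(1+\log(r/\sigma))$ steps of the size allowed in \eqref{e:J}. If $|z|\ge2r$, follow the segment. Otherwise move radially and along the sphere of radius $r$, which is connected since $d\ge2$. Hence $j(z')\le C(r/\sigma)^Nj(z)$. Averaging over an annulus gives $j(z)\le C|z|^{-d-2}$ for small $z$. This proves (A3). By chaining, \eqref{e:J} also gives $j>0$ on $\R^d\setminus\{0\}$, so \eqref{e:jumps} holds.

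Write $X_t=W_t+Y_t$, where $Y$ is independent of $W$, starts at $0$ and has generator $\cL-\Delta$. The density of $X_t$ is at most $(4\pi t)^{-d/2}$. This gives the upper bound in (A2) and, by the Markov property, $\E_x\tau_{B(x,r)}\le Cr^2$. Dynkin's formula for a smooth cut-off function, together with \eqref{e:test}, gives the second part of (A1). In the same way,
$$\P\Big(\sup_{t\le r^2}|Y_t|\ge r/4\Big)\le C\ee(r)\le1/2$$
for small $r$. Condition on a path of $Y$ outside this event, and let $r^2/2\le t\le r^2$. The heat kernel of $W$ killed outside $B(x,3r/2)$ is at least $cr^{-d}$ on $B(x,5r/4)^2$. So for $y\in B(x,r)$, the conditional expectation of $f(X_t)\1_{\{t<\tau_{B(x,2r)}\}}$ is at least
$$cr^{-d}\int_{B(x,5r/4)}f(w+Y_t)\,dw\ge cr^{-d}\int_{B(x,r)}f .$$
This proves (A2) with $K=2$. The same arguments apply to $W$.

\emph{Class (b).} Put $j(z)=|z|^{-d}\phi(|z|)^{-1}$ and $\ee(r)=C\int(|z|^2\wedge r^2)j(z)\,dz$. Conditions (A3) and \eqref{e:jumps} follow from the scaling of $\phi$. By \cite{CK}, $X$ is a conservative Hunt process with a continuous heat kernel $p$. The two-sided estimate in \cite[Theorem 1.4]{CK} implies that, for $t\le1$,
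\begin{gather*}
p(t,x,y)\le C\min\big\{t^{-d/2},\ t^{-d/2}e^{-c|x-y|^2/t}+tj(x-y)\big\},\\
p(t,x,y)\ge ct^{-d/2}\quad\hbox{if }|x-y|\le3\sqrt t .
\end{gather*}
The heat kernel of $W$ satisfies the same bounds, by Aronson's estimates. The upper bound gives the first part of (A2) and $\E_x\tau_{B(x,r)}\le Cr^2$. It also gives $\P_x(|X_t-x|\ge r/2)\le Ct/r^2$, and the rest of (A1) follows by the strong Markov property. For $y,w\in B(x,r)$, $r^2/2\le t\le r^2$ and $Kr\le1$, Hunt's formula gives
$$p_{B(x,Kr)}(t,y,w)\ge cr^{-d}-Cr^2((K-1)r)^{-d-2}.$$
Taking $K$ large completes (A2).

\emph{Condition (A4).} In both classes, $X$ is associated with a regular Dirichlet form $\cE$ on $H^1(\R^d)$, non-symmetric in class (a), and $\cE(u,u)\ge\cE^W(u,u)\ge c\|\nabla u\|_2^2$. We claim that
\begin{equation}\label{e:form}
|\cE(u,v)-\cE^W(u,v)|\le C\ee(r)\|\nabla u\|_2\|\nabla v\|_2\quad\hbox{for }u,v\in H_0^1(B(x,r)).
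\end{equation}
In class (a), \eqref{e:test} with $f(x)=e^{i\xi\cdot x}$ bounds the symbol of $\cL-\Delta$ by $C\ee(r)(r^{-2}+|\xi|^2)$. The claim then follows from Plancherel's theorem and the Poincar\'e inequality. In class (b), use $\|u(\cdot+z)-u\|_2\le C(|z|\wedge r)\|\nabla u\|_2$ and the Cauchy--Schwarz inequality.

Let $U\subset B(x,r)$ be open and $|f|\le1$. The killed process corresponds to the restriction of the form to $H^1_0(U)$; see \cite[Section 3.5]{O}. Thus $G_Uf\in H_0^1(U)$ and $\cE(G_Uf,v)=\<f,v\>$ for all $v\in H^1_0(U)$, and likewise for $W$. Put $u=G^W_Uf$ and $v=G_Uf-u$. By \eqref{e:form},
$$c\|\nabla v\|_2^2\le\cE(v,v)=\cE^W(u,v)-\cE(u,v)\le C\ee(r)\|\nabla u\|_2\|\nabla v\|_2 .$$
The Poincar\'e inequality gives $\|\nabla u\|_2\le Cr^{1+d/2}$ and $\|v\|_1\le Cr^{1+d/2}\|\nabla v\|_2$. Therefore $\|v\|_1\le C\ee(r)r^{d+2}$. This is (A4), after multiplying $\ee$ by a constant. \qed

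\end{document}
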